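\documentclass[12pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{defin}[thm]{Definition}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lema}[thm]{Lemma}

\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\Cov}{\operatorname{Cov}}
\newcommand{\pf}{\medskip\noindent{\bf Proof:} }

\begin{document}

\title{Sharp colored Tverberg theorems\\ for prime powers}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}\noindent
The colored Tverberg theorem of Blagojevi\'c, Matschke, and Ziegler allows color classes of size $r-1$ when the number $r$ of intersecting faces is a prime. For $r=p^k$, Joji\'c, Panina, and \v{Z}ivaljevi\'c proved a version for multisets, in which the points of each color must coincide in prescribed clusters. We show that the clusters can be dissolved. Theorem \ref{thm:main} applies to arbitrary maps and separates all pairs of equally colored vertices, except for the covering pairs of a suitable partial order. It contains both earlier results.

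As a consequence we determine, for every prime power, how large the color classes can be. Rainbow Tverberg faces always exist if the classes have at most $r-r/p$ vertices (Theorem \ref{thm:size}), and in high dimensions this fails for classes with $r-r/p+1$ vertices (Theorem \ref{thm:sharp}). The main tool is an invariant cycle in the configuration space, given by an explicit polynomial over the field with $r$ elements.
\end{abstract}

\section{Introduction}\label{sec:intro}

Let $r\geq 2$, $d\geq 1$ and $N=(r-1)(d+1)$. A {\em Tverberg $r$-tuple} of a map $f$ from a simplex to $\R^d$ is a family $\Delta_1,\dots,\Delta_r$ of pairwise disjoint faces such that $f(\Delta_1)\cap\dots\cap f(\Delta_r)\neq\emptyset$. Our starting point is the topological Tverberg theorem.

\begin{thm}\label{thm:TT}{\rm (\cite{BSS,Oz,Vo})}
If $r$ is a prime power, then every continuous map $f:\Delta^N\to\R^d$ has a Tverberg $r$-tuple.
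\end{thm}

For all other $r$ the statement is false in high dimensions \cite{MW,BFZ2,AMSW}. Suppose now that the vertices of $\Delta^N$ are colored, and call a face {\em rainbow} if its vertices have distinct colors. For primes, Theorem \ref{thm:TT} has the following refinement.

\begin{thm}\label{thm:BMZ}{\rm (\cite{BMZ})}
Suppose that $r$ is a prime and that every color class has at most $r-1$ vertices. Then every continuous map $f:\Delta^N\to\R^d$ has a Tverberg $r$-tuple of rainbow faces.
\end{thm}

Sober\'on \cite{So} recently showed that Theorem \ref{thm:BMZ} fails for $r=4$ and $d\geq3$, even for affine maps. So for prime powers something has to be given up, and two ways of doing this are known. The first is to make the color classes smaller. Here the best bound known to us is $(r+1)/2$, due to Hell \cite{He}; see also \cite[Theorem 8.1]{JPZ} and the recent extensions by Blagojevi\'c and Blagojevi\'c \cite{BB}. It comes from the connectivity of chessboard complexes. The second way, found by Joji\'c, Panina, and \v{Z}ivaljevi\'c, keeps $r-1$ points in each color but counts them with multiplicities. For $r=p^k$ let $\mathbb{L}$ be the list in which each of the numbers $1,p,\dots,p^{k-1}$ appears $p-1$ times. Its sum is $r-1$.

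\begin{thm}\label{thm:JPZ}{\rm (\cite[Theorem 1.3]{JPZ})}
Let $r=p^k$. Let $\Delta$ be a simplex with $d+1$ color classes of $k(p-1)$ vertices, each carrying the multiplicities $\mathbb{L}$, and with one more vertex, which has its own color and multiplicity one. Then for every continuous map $f:\Delta\to\R^d$ there are $r$ rainbow faces whose images have a common point, and which use no vertex more often than its multiplicity allows.
\end{thm}

We prove one theorem which improves on both approaches, and we show that the resulting bound on the size of color classes is best possible.

\subsection*{Colored Tverberg theorem for partially ordered color classes}

Let $e(\Pi)$ denote the number of linear extensions of a finite poset $\Pi$. Two elements are adjacent in the {\em Hasse diagram} of $\Pi$ if one of them covers the other.

\begin{defin}\label{def:adm}
Let $r=p^k$. A poset $\Pi$ with $r-1$ elements is {\em admissible} if $p$ does not divide $e(\Pi)$, and every connected component of its Hasse diagram has fewer than $r/p$ edges.
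\end{defin}

\begin{thm}\label{thm:main}
Let $r=p^k$ be a prime power, $d\geq1$ and $N=(r-1)(d+1)$. Let $C_0\sqcup\dots\sqcup C_m$ be a coloring of the vertices of $\Delta^N$, where each $C_i$ is identified with a subset of an admissible poset $\Pi_i$. Then every continuous map $f:\Delta^N\to\R^d$ has a Tverberg $r$-tuple $\Delta_1,\dots,\Delta_r$ with the following property: if two distinct vertices of $C_i$ lie in the same face $\Delta_j$, then one of them covers the other in $\Pi_i$.
\end{thm}

For $k=1$ the antichain is admissible, since $p\nmid(p-1)!$, and we recover Theorem \ref{thm:BMZ}. For every $k$, the disjoint union of chains whose sizes are listed in $\mathbb{L}$ is admissible (Lemma \ref{lem:forest}). This gives the following.

\begin{cor}\label{cor:chains}
Let $r=p^k$. Suppose that $\Delta^N$ has $d+1$ color classes of size $r-1$ and one of size $1$, and that each of the former is arranged in chains of sizes $\mathbb{L}$. Then every continuous map $f:\Delta^N\to\R^d$ has a Tverberg $r$-tuple in which each face meets each color class either in at most one vertex, or in two consecutive vertices of one chain.
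\end{cor}

Theorem \ref{thm:JPZ} is the special case in which the map collapses every chain to a point. Indeed, let $\alpha:\Delta^N\to\Delta$ be the simplicial map sending each chain of size $\ell$ to the corresponding vertex of multiplicity $\ell$, and apply Corollary \ref{cor:chains} to $f\circ\alpha$. The faces $\alpha(\Delta_j)$ are rainbow, and a vertex of multiplicity $\ell$ lies in at most $\ell$ of them.

\subsection*{The largest size of a color class}

Another choice of posets gives a theorem about ordinary rainbow faces, with no multiplicities and no exceptional pairs.

\begin{thm}\label{thm:size}
Let $r=p^k$ be a prime power, $d\geq1$ and $N=(r-1)(d+1)$. If every color class of $\Delta^N$ has at most $r-r/p$ vertices, then every continuous map $f:\Delta^N\to\R^d$ has a Tverberg $r$-tuple of rainbow faces.
\end{thm}

\begin{thm}\label{thm:sharp}
Let $r=p^k$ be a prime power, $d>r^2/p$ and $N=(r-1)(d+1)$. Then there are a coloring of $\Delta^N$ whose classes have at most $r-r/p+1$ vertices, and a continuous map $f:\Delta^N\to\R^d$ which has no Tverberg $r$-tuple of rainbow faces.
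\end{thm}

Thus for a prime power $r$ the largest class size that works in all dimensions is the value $\varphi(r)=r-r/p$ of Euler's function. Theorem \ref{thm:size} contains Theorems \ref{thm:TT} and \ref{thm:BMZ}. For $p=2$ it coincides with Hell's bound, which is therefore optimal. For odd $p$ and $k\geq2$ it is, as far as we know, new even for affine maps. Theorem \ref{thm:sharp} is elementary for $k=1$ and follows from \cite{So} for $r=4$; the other cases appear to be new. Our counterexamples for $k\geq 2$ are only continuous, and we do not determine the threshold for affine maps.

\medskip\noindent
{\bf Example A:} Let $r=9$, so that $\mathbb{L}=(1,1,3,3)$. In Theorem \ref{thm:JPZ} a color consists of four points, two of which are counted three times. In Corollary \ref{cor:chains} it consists of eight freely placed points
\[
a,\qquad b,\qquad u_1<u_2<u_3,\qquad v_1<v_2<v_3 .
\]
This poset has $8!/(3!\,3!)=1120$ linear extensions, and $24$ of its $28$ pairs are guaranteed to be separated. The six points other than $u_2$ and $v_2$ are pairwise separated. Hence color classes of size $6$ are allowed, while the earlier bound was $5$. Classes of size $7$ are not allowed for $d\geq28$.

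\medskip
The paper is arranged as follows. Section \ref{sec:conf} introduces the configuration space and states a theorem of Borsuk--Ulam type (Theorem \ref{thm:BU}), together with the algebraic result behind it (Theorem \ref{thm:cycle}). The latter is proved in Section \ref{sec:poly}. Theorems \ref{thm:main} and \ref{thm:size} are deduced in Section \ref{sec:main}, and the proof of Theorem \ref{thm:BU} is given in Section \ref{sec:BU}. Section \ref{sec:sharp} contains the proof of Theorem \ref{thm:sharp}.

\section{Configuration spaces and equivariant maps}\label{sec:conf}

Chessboard complexes have served as configuration spaces for colored Tverberg problems since \cite{ZV}. The proofs of Theorem \ref{thm:BMZ} in \cite{BMZ,VZ} evaluate an obstruction, or a degree, on their fundamental cycles. The result is a power of $(r-1)!$, which vanishes modulo $p$ if $k\geq2$. In \cite{JPZ} columns of the chessboard are merged, and $(r-1)!$ is replaced by a multinomial coefficient prime to $p$. We keep the columns distinct and change the cycle instead.

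\medskip
From now on $r=p^k$ and $h=r/p$. Let $\F$ be the field with $r$ elements and $G\cong(\mathbb{Z}_p)^k$ its additive group. Fix admissible posets $\Pi_0,\dots,\Pi_d$ and put
\begin{equation}\label{eqn:V}
V=\Pi_0\sqcup\dots\sqcup\Pi_d\sqcup\{c\},\qquad |V|=N+1 .
\end{equation}
Fix also an auxiliary linear order $\prec$ on $V$. A pair of distinct elements is {\em forbidden} if they lie in the same $\Pi_i$ and neither covers the other. A {\em labeling} is a vector $x=(x_v)\in\F^V$. It is {\em proper} if $x_u\neq x_v$ for all forbidden pairs $\{u,v\}$.

Let $E$ be the join of copies of the discrete set $\F$, indexed by $V$. Its facets are the $N$-simplices $\sigma_x=\{(v,x_v):v\in V\}$, one for each labeling. All simplices are oriented by $\prec$. The group $G$ acts by adding a constant to all labels. It permutes the nonempty simplices freely and respects their orientations. Our configuration space is the invariant subcomplex
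\[
\Sigma=\bigcup_{x\ \rm proper}\sigma_x\ \subseteq\ E .
\]
Let $W=\R^{\F}/\R(1,\dots,1)$, and let $w_a\in W$ $(a\in\F)$ be the images of the standard basis vectors. Up to scaling, the only linear relation among them is $\sum_a w_a=0$. The group acts by $g\cdot w_a=w_{a+g}$. The test space is $U=W\otimes\R^{d+1}$, of dimension $N$.

\begin{thm}\label{thm:BU}
Every $G$-equivariant map $\Phi:\Sigma\to U$ has a zero.
\end{thm}

Call a labeling {\em standard} if $x_c=0$ and $x$ maps each $\Pi_i$ bijectively onto $\F\setminus\{0\}$. Fix one standard labeling $x^\circ$. Every standard labeling has the form $x=x^\circ\circ\pi$ for a unique permutation $\pi$ of $V$ preserving each $\Pi_i$, and we put $\sgn(x)=\sgn(\pi)$. Theorem \ref{thm:BU} will follow from the next result, in which $T$ should be read as an invariant cycle $\sum_x T(x)\sigma_x$ in $\Sigma$.

\begin{thm}\label{thm:cycle}
There is a function $T:\F^V\to\F$ with the following properties.
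\begin{enumerate}
\item[{\rm (A)}] $T(x)=0$ unless $x$ is proper.
\item[{\rm (B)}] $T$ is $G$-invariant.
\item[{\rm (C)}] For every $v\in V$ and all fixed values of the other labels, $\sum_{x_v\in\F}T(x)=0$.
\item[{\rm (D)}] $D(T):=\sum_{x\ \rm standard}\sgn(x)\,T(x)\neq0$.
\end{enumerate}
\end{thm}

\section{Polynomial cycles}\label{sec:poly}

Properties (A) and (C) hold for any polynomial which is divisible by the differences $x_u-x_v$ of forbidden pairs and has degree at most $r-2$ in each variable. Encoding proper colorings by such products goes back at least to Alon and Tarsi \cite{AT}. For earlier links between the polynomial method and Borsuk--Ulam theorems see Karasev and Petrov \cite{KP}. The difficulty is to obtain (B) and (D) at the same time.

\subsection{Two algebraic lemmas}

Let $\Cov(Q)$ be the set of ordered pairs $(u,v)$ such that $u$ covers $v$ in the poset $Q$. The following identity is an instance of divided symmetrization \cite{Po,Pe}.

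\begin{lema}\label{lem:sym}
Let $Q$ be a poset with $n$ elements, and let $y_1,\dots,y_n$ be distinct elements of a field. Then
\[
\sum_{\pi}\ \prod_{(u,v)\in\Cov(Q)}\frac{y_{\pi(u)}}{y_{\pi(u)}-y_{\pi(v)}}=e(Q),
\]
where $\pi$ runs over all bijections $Q\to[n]$.
\end{lema}

\pf First regard the $y_i$ as indeterminates over $\mathbb{Q}$, and put $\delta=\prod_{i<j}(y_i-y_j)$. The sum is symmetric. Multiplied by $\delta$, it becomes an alternating integer polynomial, homogeneous of degree $\binom n2$, and hence equal to $\lambda\delta$ for an integer $\lambda$. Put $y_i=M^i$ and let $M\to\infty$. A factor tends to $1$ if $\pi(u)>\pi(v)$, and to $0$ otherwise. So $\lambda=e(Q)$. After multiplication by $\delta$ the identity holds in $\mathbb{Z}[y_1,\dots,y_n]$, so it can be specialized to any field. \qed

\medskip
For a polynomial $F$ involving a variable $s$, let $\langle F\rangle_s$ denote the coefficient of $s^{h-1}$.

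\begin{lema}\label{lem:coef}
Let $F(s)$ be a polynomial of degree at most $2h-2$ over a commutative $\F$-algebra. Then $\langle F(s+a)\rangle_s=\langle F(s)\rangle_s$ for every $a\in\F$.
\end{lema}

\pf It is enough to consider $F=s^j$. The claim is clear for $j\leq h-1$. If $h\leq j\leq2h-2$, then $(s+a)^j=(s^h+a^h)(s+a)^{j-h}$, because $h$ is a power of $p$. Since $j-h\leq h-2$, this polynomial has no term $s^{h-1}$. \qed

\subsection{Proof of Theorem \ref{thm:cycle}}

Let $Q_1,\dots,Q_\nu$ be the connected components of all the Hasse diagrams of $\Pi_0,\dots,\Pi_d$, regarded as posets. To a component $Q$ we assign
\[
K_Q(x;s,t)=(s-t)^{h-1-|\Cov(Q)|}\prod_{(u,v)\in\Cov(Q)}(x_u-s)(x_v-t).
\]
By admissibility this is a polynomial. It has degree $h-1$ in $s$ and in $t$. Introduce variables $s_1,\dots,s_\nu$, put $s_{\nu+1}=x_c$, and define
\[
A(x)=\prod_{\substack{u\prec v\\ \{u,v\}\ \rm forbidden}}(x_u-x_v),\qquad
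R(x;s_1,\dots,s_\nu)=\prod_{j=1}^{\nu}K_{Q_j}(x;s_j,s_{j+1}).
\]
Let $\langle\,\cdot\,\rangle$ denote the coefficient of $(s_1\cdots s_\nu)^{h-1}$. The required function is
\begin{equation}\label{eqn:T}
T(x)=A(x)\,\big\langle R(x;s_1,\dots,s_\nu)\big\rangle .
\end{equation}

\medskip\noindent
{\em Property} (A) holds because of the factor $A(x)$.

\medskip\noindent
{\em Property} (B). Both $A$ and $R$ are products of differences of variables. Hence for $a\in\F$ we have $A(x+a)=A(x)$ and
\[
R(x+a;s_1,\dots,s_\nu)=R(x;s_1-a,\dots,s_\nu-a),
\]
where $x+a$ is obtained by adding $a$ to all labels, including $x_c$. Each $s_j$ occurs in at most two of the factors $K_Q$, so $R$ has degree at most $2h-2$ in $s_j$. Applying Lemma \ref{lem:coef} to each $s_j$ gives $T(x+a)=T(x)$.

\medskip\noindent
{\em Property} (C). Suppose that $u\in\Pi_i$ has $b$ neighbors in the Hasse diagram. Then $x_u$ has degree $r-2-b$ in $A$ and degree $b$ in $R$. The variable $x_c$ does not occur in $A$ and has degree $h-1\leq r-2$ in $R$. So $T$ has degree at most $r-2$ in every variable. Now (C) follows from $\sum_{a\in\F}a^j=0$ for $0\leq j\leq r-2$.

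\medskip\noindent
{\em Property} (D). The polynomial
\[
A(x)\prod_{i=0}^d\ \prod_{(u,v)\in\Cov(\Pi_i)}(x_u-x_v)
\]
is, up to a fixed sign, the product of the Vandermonde determinants of $\Pi_0,\dots,\Pi_d$. Its value at a standard labeling is therefore $\rho\sgn(x)$, where $\rho\in\F\setminus\{0\}$ does not depend on $x$. Consequently, for standard $x$,
\begin{equation}\label{eqn:sgnT}
\sgn(x)\,T(x)=\rho\,\Big\langle\prod_{j=1}^\nu\widetilde K_{Q_j}(x;s_j,s_{j+1})\Big\rangle,
\qquad
\widetilde K_Q=\frac{K_Q}{\prod_{(u,v)\in\Cov(Q)}(x_u-x_v)},
\end{equation}
where now $s_{\nu+1}=0$.

For $a\in\F$ let $y(a)=(a-s)/(a-t)\in\F(s,t)$. These elements are distinct. From $(a-s)(b-t)-(b-s)(a-t)=(s-t)(a-b)$ we obtain
\[
\widetilde K_Q(x;s,t)=(s-t)^{h-1}\prod_{(u,v)\in\Cov(Q)}\frac{y(x_u)}{y(x_u)-y(x_v)} .
\]
Fix a set $Y\subseteq\F$ with $|Y|=|Q|$. By Lemma \ref{lem:sym},
\begin{equation}\label{eqn:sumK}
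\sum_{x:\,Q\to Y\ \rm bijective}\widetilde K_Q(x;s,t)=e(Q)\,(s-t)^{h-1}.
\end{equation}
This is an identity in $\F[s,t]$, so we may substitute $s=s_j$ and $t=s_{j+1}$.

We sum (\ref{eqn:sgnT}) over the standard labelings by first fixing the image of every component, and then applying (\ref{eqn:sumK}) to each component. The result of the inner summation does not depend on the chosen images. For the components of $\Pi_i$ the images can be chosen in $(r-1)!/\prod_Q|Q|!$ ways, and
\begin{equation}\label{eqn:shuffle}
e(\Pi_i)=\frac{(r-1)!}{\prod_Q|Q|!}\,\prod_Q e(Q),
\end{equation}
where $Q$ runs over the components of $\Pi_i$. Hence
\[
D(T)=\rho\,\prod_{i=0}^d e(\Pi_i)\cdot\Big\langle\prod_{j=1}^\nu(s_j-s_{j+1})^{h-1}\Big\rangle .
\]
Extracting the coefficients in the order $s_1,s_2,\dots,s_\nu$ shows that the last factor equals $1$. Since no $e(\Pi_i)$ is divisible by $p$, we conclude that $D(T)\neq0$. \qed

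\section{Proof of Theorems \ref{thm:main} and \ref{thm:size}}\label{sec:main}

We write $\Delta_V$ for the simplex with vertex set $V$. The next lemma is the reduction used in \cite{BMZ}, in the language of the constraint method \cite{BFZ1}.

\begin{lema}\label{lem:pad}
Let $V\subseteq V'$ be finite sets with $|V'\setminus V|=(r-1)n$, and let $f:\Delta_V\to\R^d$ be continuous. Then there is a continuous map $f':\Delta_{V'}\to\R^{d+n}$ such that, for every Tverberg $r$-tuple $(\Delta_j)$ of $f'$, the faces $\Delta_j\cap\Delta_V$ form a Tverberg $r$-tuple of $f$.
\end{lema}

\pf Split $V'\setminus V$ into sets $S_1,\dots,S_n$ of size $r-1$. Let $\mu_i(y)$ be the sum of the barycentric coordinates of $y$ at the vertices of $S_i$. Choose a continuous extension $\bar f$ of $f$ to $\Delta_{V'}$, and put $f'=(\bar f,\mu_1,\dots,\mu_n)$. Suppose that points $y_j\in\Delta_j$ have the same image under $f'$. For each $i$, one of the $r$ faces misses $S_i$, so $\mu_i$ vanishes at one of the points $y_j$, and hence at all of them. Thus all $y_j$ lie in $\Delta_V$. \qed

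\subsection{Proof of Theorem \ref{thm:main}}

First let $V$ be as in (\ref{eqn:V}), and let $f:\Delta_V\to\R^d$ be continuous. Consider a point of $\sigma_x\subseteq\Sigma$ with barycentric coordinates $(\mu_v)_{v\in V}$. For $a\in\F$ let $\Delta_a$ be the face spanned by $\{v:x_v=a\}$, and put $\lambda_a=\sum_{x_v=a}\mu_v$. If $\lambda_a>0$, let $y_a=\lambda_a^{-1}\sum_{x_v=a}\mu_v v\in\Delta_a$. The formula
\[
\Phi=\sum_{a\in\F}w_a\otimes\lambda_a\big(1,f(y_a)\big),
\]
where terms with $\lambda_a=0$ are omitted, defines a continuous $G$-equivariant map $\Sigma\to U$. By Theorem \ref{thm:BU} it has a zero, which lies in $\sigma_x$ for some proper $x$. At the zero all vectors $\lambda_a(1,f(y_a))$ coincide. So $\lambda_a=1/r$ for all $a$, and all $f(y_a)$ are equal. Thus $(\Delta_a)_{a\in\F}$ is a Tverberg $r$-tuple, and none of its faces contains a forbidden pair.

In the general case let $V=C_0\sqcup\dots\sqcup C_m$ and $V'=\Pi_0\sqcup\dots\sqcup\Pi_m\sqcup\{c\}$, where $c$ is a new vertex. Then $|V'\setminus V|=(r-1)(m-d)$. Lemma \ref{lem:pad} provides a map $f':\Delta_{V'}\to\R^m$, to which the case just proved applies with $m$ in place of $d$. Intersecting the resulting faces with $\Delta_V$ gives the required $r$-tuple for $f$. \qed

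\subsection{Admissible forests and the proof of Theorem \ref{thm:size}}

\begin{lema}\label{lem:forest}
Let $\Pi$ be a poset whose Hasse diagram is a forest with components of sizes $\mathbb{L}$. If $p\nmid e(Q)$ for every component $Q$, then $\Pi$ is admissible.
\end{lema}

\pf The poset has $r-1$ elements, and each component has at most $h-1$ edges. By (\ref{eqn:shuffle}) it remains to show that $(r-1)!/\prod_{\ell\in\mathbb{L}}\ell!$ is prime to $p$, as in \cite[Proposition 5.1]{JPZ}. By Legendre's formula, the exponent of $p$ in $n!$ is $(n-S(n))/(p-1)$, where $S(n)$ is the sum of the digits of $n$ in base $p$. For the numerator and for the denominator this gives the same exponent $(r-1)/(p-1)-k$. \qed

\medskip
A chain has exactly one linear extension, so Corollary \ref{cor:chains} follows. (The class of size one can be placed in any admissible poset.)

\medskip\noindent
{\bf Proof of Theorem \ref{thm:size}:} For $n\geq1$ let $P_n$ be the poset obtained from a chain $z_1<\dots<z_n$ by adding, for each $i$, a set of $p-1$ new minimal elements covered only by $z_i$. Its Hasse diagram is a tree with $np$ vertices. In a linear extension $z_n$ comes last, the $p-1$ minimal elements attached to it occupy arbitrary positions among the other $np-1$, and the rest is a linear extension of $P_{n-1}$ (empty if $n=1$). Hence
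\[
e(P_n)=\prod_{i=1}^n(ip-1)(ip-2)\cdots(ip-p+1),
\]
which is prime to $p$.

Let $\Pi$ be the disjoint union of $p-1$ isolated points and $p-1$ copies of each of the posets $P_{p^{j-1}}$, $1\leq j\leq k-1$. It is admissible by Lemma \ref{lem:forest}. The number of its minimal elements is
\[
(p-1)\Big(1+\sum_{j=1}^{k-1}(p-1)p^{j-1}\Big)=(p-1)p^{k-1}=r-r/p .
\]
Identify each color class with a set of minimal elements in its own copy of $\Pi$. No minimal element covers another, so the faces provided by Theorem \ref{thm:main} are rainbow. \qed

\section{Proof of Theorem \ref{thm:BU}}\label{sec:BU}

As in \cite{BMZ}, we compare $\Phi$ with the test map of the configuration that has $r-1$ points at each vertex of a $d$-simplex and one point at its center. Fix an orientation of $U$. If a map $\Psi:\Sigma\to U$ has no zero on $\partial\sigma_x$, let $\deg(\Psi,x)$ be the degree of its restriction $\partial\sigma_x\to U\setminus\{0\}\simeq S^{N-1}$.

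\medskip\noindent
{\em The reference map.} Let $\varepsilon_0,\dots,\varepsilon_d$ be a basis of $\R^{d+1}$. Let $\Phi_0:\Sigma\to U$ be the equivariant map, affine on simplices, given on vertices by
\[
(v,a)\mapsto w_a\otimes\varepsilon_i\quad(v\in\Pi_i),\qquad (c,a)\mapsto w_a\otimes(\varepsilon_0+\dots+\varepsilon_d).
\]
A point $(\mu_v)$ of $\sigma_x$ is a zero of $\Phi_0$ if and only if $\sum_{v\in\Pi_i\cup\{c\}}\mu_vw_{x_v}=0$ for every $i$. Each such sum has $r$ terms. It vanishes only if all its weights are zero, or if its labels are distinct and its weights are equal and positive. If $\mu_c=0$, then the first alternative holds for all $i$, which is impossible. So the second holds for all $i$.

It follows that $\Phi_0$ has no zeros on the $(N-1)$-skeleton, and that a facet with $x_c=0$ contains a zero only if $x$ is standard. The vertices of each standard facet are mapped onto the same $N+1$ vectors, namely the basis $w_a\otimes\varepsilon_i$ $(a\neq0)$ of $U$ and the negative of its sum. These span a simplex with $0$ in its interior, and only the order of the vertices depends on $x$. Hence there is a fixed sign $\eta$ such that, for proper $x$ with $x_c=0$,
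\begin{equation}\label{eqn:deg0}
\deg(\Phi_0,x)=\begin{cases}\eta\sgn(x)&\text{if $x$ is standard,}\\ 0&\text{otherwise.}\end{cases}
\end{equation}

\medskip\noindent
{\em The comparison.} Suppose that $\Phi$ has no zeros, so that $\deg(\Phi,x)=0$ for all proper $x$. The action on $\Sigma$ is free and $U\setminus\{0\}$ is $(N-2)$-connected. Therefore the restrictions of $\Phi$ and $\Phi_0$ to the $(N-2)$-skeleton are equivariantly homotopic in $U\setminus\{0\}$. The associated difference cochain \cite[Section II.3]{tD} is an integer $(N-1)$-cochain $\gamma$ on $\Sigma$ satisfying
\[
\deg(\Phi_0,x)-\deg(\Phi,x)=\gamma(\partial\sigma_x),\qquad \gamma(g\tau)=\chi(g)\gamma(\tau),
\]
where $\chi(g)=\pm1$ is the orientation character of $U$. Since $\chi(g)^p=1$, we have $\chi(g)\equiv1\pmod p$. So, regarded as a cochain with values in $\F$, $\gamma$ is $G$-invariant. Extend it by zero to all $(N-1)$-simplices of $E$.

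Let $T$ be the function from Theorem \ref{thm:cycle}. The labelings with $x_c=0$ represent the $G$-orbits in $\F^V$. By (A), (B) and (\ref{eqn:deg0}),
\begin{equation}\label{eqn:pair}
\eta\,D(T)=\sum_{x\in\F^V/G}T(x)\,\gamma(\partial\sigma_x).
\end{equation}
Write $\partial\sigma_x=\sum_{v\in V}\pm\sigma_{x'}$, where $x'$ is the restriction of $x$ to $V\setminus\{v\}$, the simplex $\sigma_{x'}$ is the corresponding face of $\sigma_x$, and the sign depends only on $v$. For fixed $v$ the group acts freely on $\F^{V\setminus\{v\}}$. So representatives of the orbits in $\F^V$ are also obtained by taking representatives $x'$ of the orbits in $\F^{V\setminus\{v\}}$ and letting $x_v$ be arbitrary. The right-hand side of (\ref{eqn:pair}) thus equals
\[
\sum_{v\in V}\pm\sum_{x'\in\F^{V\setminus\{v\}}/G}\gamma(\sigma_{x'})\sum_{x_v\in\F}T(x',x_v),
\]
which is zero by (C). This contradicts (D). \qed

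\section{Proof of Theorem \ref{thm:sharp}}\label{sec:sharp}

For $k=1$ the claim concerns classes of size $r$, and it holds for every $d\geq1$. Take the affine map that sends sets $B_0,\dots,B_d$ of $r-1$ vertices to the vertices of a $d$-simplex, and the last vertex $c$ to its barycenter. The common point of a Tverberg $r$-tuple is interior, since otherwise $c$ does not contribute to it and all $r$ faces would have to meet some $B_i$. Hence $r-1$ of the faces meet every $B_i$, and together they use all vertices other than $c$. If $B_0$ and one vertex of $B_1$ have the same color, one of these faces is not rainbow.

From now on $k\geq2$. We follow the route by which the topological Tverberg conjecture was disproved \cite{Oz,MW,Gr,BFZ2}. The additional ingredient is Proposition \ref{prop:H}, which uses the colors to remove the obstruction at the prime $p$.

\subsection{Deleted products}

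The {\em deleted product} $K^{\times r}_\Delta$ of a simplicial complex $K$ is the union of all cells $\tau_1\times\dots\times\tau_r$, where the $\tau_j$ are pairwise disjoint nonempty faces of $K$. The symmetric group $S_r$ acts on it freely. Let $W_r=\R^r/\R(1,\dots,1)$ be the standard representation, and let $S(\cdot)$ denote the unit sphere of a representation. We use the following theorem of Mabillard and Wagner, extended to codimension two by Avvakumov, Mabillard, Skopenkov, and Wagner.

\begin{thm}\label{thm:MW}{\rm (\cite{MW}, \cite[Section 1.1]{AMSW})}
Let $r,\kappa\geq2$ and $r+\kappa\geq5$, and let $K$ be a finite simplicial complex of dimension $(r-1)\kappa$. If there is an $S_r$-equivariant map $K^{\times r}_\Delta\to S(W_r^{\oplus r\kappa})$, then there is a continuous map $K\to\R^{r\kappa}$ under which no $r$ pairwise disjoint faces have a common image point.
\end{thm}

Put $n=rh$ and $d=n+1$. Divide the $N+1=(r-1)(n+2)+1$ vertices of $\Delta^N$ into $r$ {\em large} color classes $C_1,\dots,C_r$ of size $r-h+1=(p-1)h+1$, and classes of size one. The number of the latter is
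\begin{equation}\label{eqn:single}
(r-1)(n+2)+1-(p-1)n-r=(r-p)n+r-1 .
\end{equation}
Let $K$ be the complex of rainbow faces with at most $(r-1)h+1$ vertices. By (\ref{eqn:single}) there are enough colors to ensure that $\dim K=(r-1)h$. Put $X=K^{\times r}_\Delta$, so that $\dim X\leq(r-1)n$.

\subsection{The equivariant map}

Split $[r]$ into sets $J_1,\dots,J_p$ of size $h$, and let $H\cong S_h\wr S_p$ be the group of all permutations preserving this partition. By Legendre's formula its index $r!/\big((h!)^p\,p!\big)$ in $S_r$ is prime to $p$.

\begin{prop}\label{prop:H}
There is an $H$-equivariant map $X\to S(W_r^{\oplus n})$.
\end{prop}

\pf As a representation of $H$ we have $W_r\cong W_p\oplus W'$, where $H$ acts on $W_p$ by permuting the sets $J_a$, and $\dim W'=r-p$. Since $n=rh$,
\[
W_r^{\oplus n}\cong(W_p\otimes\R^h)^{\oplus r}\oplus(W')^{\oplus n}.
\]
We use one summand $W_p\otimes\R^h$ for each large class.

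Let $u_0,\dots,u_h$ be the vertices of a simplex in $\R^h$ with barycenter $0$. Every vector has a unique expression $\sum_l\beta_lu_l$ with $\min_l\beta_l=0$. Since $|C_i|\leq(p-1)(h+1)$, we can assign one of the vectors $u_l$ to each vertex of $C_i$, using each vector at most $p-1$ times. Send all other vertices to $0$ and extend affinely to a map $g_i:K\to\R^h$. For $y=(y_1,\dots,y_r)\in X$ put
\[
z_a=\sum_{j\in J_a}g_i(y_j)\qquad(a=1,\dots,p),
\]
and let $\psi_i(y)\in W_p\otimes\R^h$ be the class of $(z_1,\dots,z_p)$ modulo the diagonal. The map $\psi_i$ is $H$-equivariant.

We claim that $\psi_i(y)=0$ only if no $y_j$ has positive weight on a vertex of $C_i$. Each $y_j$ lies in a rainbow face, so the sum defining $z_a$ is a nonnegative combination of at most $h$ of the $h+1$ vectors $u_l$. It is therefore the unique expression of $z_a$ described above. If $z_1=\dots=z_p$, then all these expressions have the same coefficients. Suppose that the coefficient of some $u_l$ is positive. Then for each $a$ some $y_j$ with $j\in J_a$ has positive weight on a vertex of $C_i$ assigned to $u_l$. The points $y_j$ lie in disjoint faces, so there are $p$ distinct such vertices. This contradiction proves the claim.

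Hence the zero set of $\psi=(\psi_1,\dots,\psi_r)$ is the subcomplex $X_0\subseteq X$ of cells that use no vertex of a large class. By (\ref{eqn:single}),
\[
\dim X_0\leq\big((r-p)n+r-1\big)-r=(r-p)n-1 .
\]
The sphere $S\big((W')^{\oplus n}\big)$ is $\big((r-p)n-2\big)$-connected and $H$ acts freely on $X_0$. So there is an $H$-equivariant map from $X_0$ to this sphere. Extend it, cell by cell, to an $H$-equivariant map $\psi':X\to(W')^{\oplus n}$. The map $(\psi,\psi')$ has no zeros, and its normalization is the required map. \qed

\begin{cor}\label{cor:Sr}
There is an $S_r$-equivariant map $X\to S(W_r^{\oplus n})$.
\end{cor}

\pf We use \"Ozaydin's transfer argument \cite{Oz}. The sphere has dimension $(r-1)n-1$, and $X$ is a free complex of dimension at most $(r-1)n$. So the only obstruction is the primary one, a class $\mathfrak o\in H^{(r-1)n}_{S_r}(X;\mathbb{Z})$ with coefficients twisted by the orientation character. If a map exists that is equivariant for some subgroup, then the restriction of $\mathfrak o$ to this subgroup vanishes. Applying the transfer, we see that $\mathfrak o$ is annihilated by the index of the subgroup.

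By Proposition \ref{prop:H}, $\mathfrak o$ is annihilated by an integer prime to $p$. For a prime $\ell\neq p$, a Sylow $\ell$-subgroup of $S_r$ is not transitive on $[r]$. It therefore fixes a point of the sphere, and the constant map to this point is equivariant. So $\mathfrak o$ is also annihilated by an integer prime to $\ell$. Thus $\mathfrak o=0$. \qed

\subsection{The counterexample}

Since $h\geq2$ and $r\geq4$, Theorem \ref{thm:MW} applies with $\kappa=h$. It gives a map $f_0:K\to\R^n$ under which no $r$ pairwise disjoint faces have a common image point. Extend it continuously to $\bar f_0:\Delta^N\to\R^n$ and, as in \cite{Gr,BFZ1}, put
\[
f=\big(\bar f_0,\ \operatorname{dist}(\,\cdot\,,K)\big):\Delta^N\longrightarrow\R^{n+1}.
\]
Suppose that points $y_1,\dots,y_r$ in pairwise disjoint rainbow faces have the same image under $f$. Since $N+1=r\big((r-1)h+2\big)-1$, one of these faces has at most $(r-1)h+1$ vertices, and so it belongs to $K$. The last coordinate of $f$ then vanishes at every $y_j$. Thus the minimal faces containing $y_1,\dots,y_r$ are pairwise disjoint faces of $K$, and $f_0(y_1)=\dots=f_0(y_r)$. This contradicts the choice of $f_0$.

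The theorem is now proved for $d=r^2/p+1$. For larger $d$, add $r-1$ vertices for each additional dimension, give each of them a new color, and apply Lemma \ref{lem:pad}. \qed

\end{document}
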